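\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\rh}{\rho}
\newcommand{\si}{\sigma}
\newcommand{\ta}{\tau}
\newcommand{\vh}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

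\title[Linear extension of Whitney ultrajets]
{On the extension of Whitney ultrajets by continuous linear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rainer and Schindl determined, for concave $\om$, when the Whitney ultrajets of Roumieu class $\cB^{\{\si\}}$ on all compact sets have extensions of class $\cB^{\{\om\}}$. We determine when the extension can be made by a continuous linear operator. The answer is given for each individual compact set and for arbitrary weight functions, in terms of a relative extremal function. It yields explicit necessary and sufficient conditions on the weights for the existence of an operator on all compact sets, and on at least one. The first of these two problems is also solved in the Beurling case.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to establish the following criterion.

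\begin{theorem} \label{main}
Let $\om$ be a non-quasianalytic weight function, let $\si$ be any weight function, and put
\[
 \ka(t) := \int_1^\infty \frac{\om(tu)}{u^2}\,du, \qquad
 \de_a(t) := \frac{\ka(t)}{\si^{-1}(a\ka(t))}, \qquad a,t>0.
\]
For a non-empty compact set $E\subseteq\R^n$ the following are equivalent:
\begin{enumerate}
\item[(i)] There is an extension operator $\cB^{\{\si\}}(E)\to\cB^{\{\om\}}(\R^n)$.
\item[(ii)] There is $c>0$ such that
$\lim_{t\to\infty} h_E\big(\de_A(t),\ka(t)/t,\de_c(t)\big)=0$ for all $A\ge1$.
\end{enumerate}
\end{theorem}

(An \emph{extension operator} is a continuous linear right inverse of the jet mapping $j^\infty_E$. Weight functions and the spaces are defined in the appendix.)
The quantity $h_E$ measures how thin $E$ is. Let $B(y,R)$ be the open Euclidean ball in $\CC^n$ and $E_\rh:=\bigcup_{y\in E}B(y,\rh)$. For $d<R$ we set
\[
 h_E(\rh,d,R) := \sup_{y\in E}\ \sup_u\ \sup_{z\in B(y,d)} u(z),
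\]
where $u$ runs through the plurisubharmonic (psh) functions $B(y,R)\to[0,1]$ that vanish on $E_\rh\cap B(y,R)$. For $d\ge R$ we set $h_E(\rh,d,R):=1$. Clearly $h_E$ is decreasing in $\rh$ and in $R$.

Rainer and Schindl \cite[Theorem 1]{RS2}, continuing \cite{RS1}, showed for concave $\om$ and $\si(t)=o(t)$ that $j^\infty_E(\cB^{\{\om\}}(\R^n))\supseteq\cB^{\{\si\}}(E)$ for all compact $E$ if and only if $\ka(t)=O(\si(t))$. This had been known for $\si=\om$ \cite{BBMT}, for the singleton \cite{BMT}, and for convex sets with non-empty interior \cite{L94}. Their extension formula depends on the step of the inductive limit $\cB^{\{\si\}}(E)$ that contains the jet. Theorem~\ref{main} says exactly when this dependence can be avoided. Our construction also gives their extension theorem without the two extra hypotheses; see Remark~\ref{rem:steps}.

If all compact sets are considered at once, as in \cite{RS2}, the criterion becomes an inequality between the weights, and we can treat the Beurling classes too. Square brackets stand for either type.

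\begin{theorem} \label{all}
For $\om$ and $\si$ as in Theorem~\ref{main} the following are equivalent:
\begin{enumerate}
\item[(i)] For every compact $E\subseteq\R^n$ there is an extension operator $\cB^{[\si]}(E)\to\cB^{[\om]}(\R^n)$.
\item[(ii)] There is one for $E=\{0\}$.
\item[(iii)] In the Roumieu case: $\exists C>0\ \forall\ep>0\ \exists t_0\ge1$ such that
\begin{equation} \label{R}
 \ka(t)\le C\si(s)+\ep\,\si(r)\,\frac{\log(t/s)}{\log(r/t)},\qquad t_0\le s\le t<r.
\end{equation}
In the Beurling case: $\forall\ep>0\ \exists C>0\ \exists t_0\ge1$ such that
\begin{equation} \label{B}
 \ka(\la t)\le C\si(s)+\ep\,\si(r)\,\frac{\la+\log(t/s)}{\log(r/t)},\qquad t_0\le s\le t<r,\quad \la\ge1.
\end{equation}
\end{enumerate}
\end{theorem}

Both conditions lie between $\ka=o(\si)$ and $\ka=O(\si)$; see Remark~\ref{rem:conditions}. Thus the singleton is the worst set. Lipschitz domains are the best ones:

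\begin{corollary} \label{some}
For $\om$ and $\si$ as in Theorem~\ref{main} the following are equivalent:
\begin{enumerate}
\item[(i)] For some non-empty compact $E\subseteq\R^n$ there is an extension operator $\cB^{\{\si\}}(E)\to\cB^{\{\om\}}(\R^n)$.
\item[(ii)] There is one whenever $E$ is the closure of a bounded Lipschitz domain.
\item[(iii)] $\sup_{\la\ge1}\limsup_{t\to\infty}\ka(\la t)/\si(t)<\infty$.
\end{enumerate}
\end{corollary}

For operators that preserve the class we obtain:

\begin{corollary} \label{same}
Let $\om$ be a non-quasianalytic weight function and consider extension operators $\cB^{\{\om\}}(E)\to\cB^{\{\om\}}(\R^n)$.
\begin{enumerate}
\item[(a)] Some non-empty compact set has one if and only if
\[
 \sup_{\la\ge1}\limsup_{t\to\infty}\om(\la t)/\om(t)<\infty.
\]
\item[(b)] If $\om(t^2)=O(\om(t))$, then every compact subanalytic set which is the closure of its interior has one. Conversely, if the cusp $\{x\in\R^2 : 0\le x_1\le1,\ |x_2|\le x_1^2\}$ has one, then $\om(t^2)=O(\om(t))$.
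\end{enumerate}
\end{corollary}

So in a Gevrey class no non-empty compact set has an extension operator. For $\om(t)=\exp\sqrt{\log t}$ (for large $t$) balls have one and the cusp has none. For $\om(t)=(\log t)^\theta$, $\theta>1$, the cusp has one and the singleton has none.

Earlier work on extension operators is surveyed in \cite{Rsurvey}. For Beurling classes with $\si=\om$, Meise and Taylor \cite{MT} characterized the weights for which the singleton has an extension operator, and Franken \cite{F} proved that every closed set then has one. Theorem~\ref{all} carries this over to two weights. In the Roumieu case, non-existence results are due to Langenbruch \cite{L88}. The singleton and convex sets were studied by Petzsche \cite{P} and, with loss of regularity, by Langenbruch \cite{L94}; we claim no priority for these particular sets. For arbitrary sets and two weights, sufficient conditions were found by Chaumat and Chollet \cite[Theorem 31]{CC} for weight sequences and by Rainer \cite[Theorem 5]{RBeurling}. The latter obtains an operator on $\cB^{\{\si\}}(E)$, with values in the Beurling class of $\om$, if $\om$ is concave and $\int_1^\infty\om(tu)u^{-1-r}\,du$ is $o(\si(t))$ for some $r<1$. We know of no earlier characterization of the compact sets with an extension operator of Roumieu type, even for $\si=\om$. The Beurling analogue of Theorem~\ref{main} is not settled here.

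Section~\ref{sec:proof} contains the proof of Theorem~\ref{main}, and Section~\ref{sec:sets} the proofs of the other statements. The elementary facts \eqref{A1}--\eqref{A4} from the appendix are used throughout.

\section{Proof of \texorpdfstring{Theorem~\ref{main}}{Theorem 1}} \label{sec:proof}

\subsection*{Preparations}
The function $\ka$ is increasing, $\ka\ge\om$, and $\ka(t)/t=\int_t^\infty\om(u)u^{-2}\,du$ decreases to $0$. Hence
\[
 K_b(d):=\sup_{u\ge0}\big(b\ka(u)-du\big),\qquad b,d>0,
\]
is finite, non-negative, increasing in $b$, and decreasing in $d$. We have
\begin{equation} \label{K}
 \la K_b(d/\la)=K_{\la b}(d)\quad(\la>0),\qquad K_b(\ka(t)/t)\le b\ka(t)\quad(b\le1),
\end{equation}
the latter because $\ka(u)\le\ka(t)+u\ka(t)/t$. In particular, $\la K_b(d)$ and $K_b(d/\la)$ are at most $K_{\la b}(d)$ if $\la\ge1$. We put
\[
 t_j:=2^j,\qquad N_j:=\ka(t_j).
\]
Then $N_{j-1}\le N_j\le2N_{j-1}$ and $N_j/j\to\infty$.

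As in \cite{D,CC,RS2}, jets will be approximated by Taylor polynomials of varying degree. Here $T^p_yF$ is the Taylor polynomial at $y$ of degree \emph{less than} $p$, so that $T^0_yF=0$.

\begin{lemma} \label{taylor}
Let $\ta$ be a weight function, $t,\ep>0$, and let $p,q\in\N$ satisfy $M^\ta_p\le\ep t^p$ and $M^\ta_q\le\ep t^q$. Then
\[
 |T^p_yF(\ze)-T^q_zF(\ze)|\le2\ep\,\|F\|_{E,\ta}\,e^{2nt(|\ze-y|+|\ze-z|)},\qquad y,z\in E,\ \ze\in\CC^n.
\]
\end{lemma}

\begin{proof}
Let $\|F\|_{E,\ta}=1$ and $D:=|\ze-y|+|\ze-z|$. Expanding at $z$ we find
\[
 |T^p_yF(\ze)-T^p_zF(\ze)|\le M^\ta_p\sum_{k<p}\frac{(n|\ze-z|)^k}{k!}\,\frac{|z-y|^{p-k}}{(p-k)!}\le\ep\,\frac{(2ntD)^p}{p!}.
\]
By log-convexity, $M^\ta_k\le\ep t^k$ for all $k$ between $p$ and $q$. Hence $|T^p_zF(\ze)-T^q_zF(\ze)|\le\ep e^{ntD}$.
\end{proof}

We need cut-off functions that obey good estimates in all the norms $\|\cdot\|_{b\om}$ simultaneously. They come from the classical infinite convolutions (cf.\ \cite{Bruna,CC,Rsurvey}). Let us call $\be:(0,\infty)\to(0,\infty)$ a \emph{gauge} if $\be(b)\to0$ as $b\to0$.

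\begin{lemma} \label{mollifier}
There is a gauge $\be_0$ such that for each $d>0$ there is a smooth probability density $\psi$ on $\R$ with support in $[-d,d]$ and
\[
 \|\psi^{(k)}\|_{L^1}\le M^{b\om}_k\exp K_{\be_0(b)}(d)\qquad\text{for all } k\in\N,\ b>0.
\]
\end{lemma}

\begin{proof}
First fix $b$. Let $t\ge1$ be minimal with $b\ka(t)\le dt$. Either $t=1$ and $\om(t)=0$, or $b\ka(t)=dt$. In both cases $b\om(t)\le K_{2b}(d)$. The quotients $\mu_j:=M^{b\om}_j/M^{b\om}_{j-1}$ increase, so by \eqref{A1}
\[
 \sum_{j\ge1}\log^+(u/\mu_j)=\sup_k\log(u^k/M_k^{b\om})\le b\om(u).
\]
Put $a_j:=1/\max\{t,\mu_j\}$. Then $a_j\le\int_t^\infty\log^+(u/\mu_j)u^{-2}\,du$, whence $\sum_ja_j\le b\ka(t)/t\le d$. The convolution $\psi_{b,d}$ of the uniform distributions on the intervals $[-a_j,a_j]$ is therefore supported in $[-d,d]$. Its $k$-th derivative has total mass at most
\[
 (a_1\cdots a_k)^{-1}\le M_k^{b\om}e^{b\om(t)}\le M_k^{b\om}\exp K_{2b}(d);
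\]
in particular it is smooth.

Now let $\psi$ be the convolution of the densities $\psi_{4^m,\,2^{-|m|}d/3}$, $m\in\mathbb Z$. Given $b$, put all derivatives on the factor with the least $m$ such that $4^m\ge b$. By \eqref{K} the assertion holds with $\be_0(b):=6\cdot2^{|m|}4^m$.
\end{proof}

\begin{proposition} \label{glue}
There is a gauge $\be$, depending only on $n$ and $\om$, with the following property. Let $d_j>0$, $j\in\N$, and $d_j^*:=\min\{d_{j-1},d_j\}$. For $y\in E$ let $P_{j,y}$ be holomorphic on $B(y,d_j)$, with $P_{0,y}=0$. Assume that, for $j\ge1$, $i\in\{j-1,j\}$, and $y,z\in E$,
\[
 |P_{j,y}-P_{i,z}|\le\ep_j\quad\text{on } B(y,d_j)\cap B(z,d_i),
\]
and that $\p^\al P_{j,y}(y)\to F^\al(y)$ for all $\al$ and $y$. Then there are smooth functions $g_j$ on $\R^n$, depending linearly on the family $(P_{i,y})$, such that
\begin{equation} \label{gj}
 \|g_j\|_{b\om}\le C(n,\om,b)\,\ep_j\exp K_{\be(b)}(d_j^*)\qquad\text{for all } b>0,\ j\ge1.
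\end{equation}
If the right-hand side is summable for some $b$, then $f=\sum_jg_j$ satisfies $j^\infty_Ef=F$.
\end{proposition}

\begin{proof}
Tile $\R^n$ by a grid of cubes $Q$ of side $\ell_j:=d_j/(8\sqrt n)$. Put $\vh_Q:=\mathbf 1_Q*\psi^{\otimes n}$, where $\psi$ is given by Lemma~\ref{mollifier} for $d=\ell_j$. Then $\vh_Q$ is supported in the closed concentric cube $Q^*$ of side $3\ell_j$, and no point lies in more than $4^n$ of the $Q^*$. Let $\mathcal Q_j$ be the finite set of those $Q$ for which $Q^*$ meets $E$, and pick $y_Q\in Q^*\cap E$. Then $Q^*\subseteq B(y_Q,d_j/2)$, and $\sum_{Q\in\mathcal Q_j}\vh_Q=1$ near $E$. Define
\[
 f_j:=\sum_{Q\in\mathcal Q_j}\vh_QP_{j,y_Q},\qquad
 g_j:=\sum_{Q\in\mathcal Q_j}\sum_{Q'\in\mathcal Q_{j-1}}\vh_Q\vh_{Q'}\,(P_{j,y_Q}-P_{j-1,y_{Q'}}).
\]
Near $E$ we have $g_j=f_j-f_{j-1}$, and so $g_1+\dots+g_j=f_j$.

Let $b':=Hb$, with $H$ from \eqref{A3} for $\ta=\om$ and $\la=3$, and let $|\al|=k$. By Lemma~\ref{mollifier} and \eqref{A1},
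\[
 |\p^\al\vh_Q|\le M_k^{b'\om}\exp\big(nK_{\be_0(b')}(\ell_j)\big),\qquad Q\in\mathcal Q_j.
\]
On $B(y,d_j/2)\cap B(z,d_i/2)$, Cauchy's inequalities and \eqref{A1} give, with $u:=2enk/d_j^*$,
\[
 |\p^\al(P_{j,y}-P_{i,z})|\le\ep_je^{-k}u^k\le\ep_jM_k^{b'\om}e^{b'\om(u)-k}\le\ep_jM_k^{b'\om}\exp K_{b'}\Big(\frac{d_j^*}{2en}\Big).
\]
The Leibniz rule for three factors produces a factor $3^k$, which is absorbed by \eqref{A3}. In view of \eqref{K} we get \eqref{gj} with $\be(b):=C(n)(\be_0(Hb)+Hb)$.

Near $y\in E$ we have $f_j-P_{j,y}=\sum_Q\vh_Q(P_{j,y_Q}-P_{j,y})$. So the same estimates bound $|\p^\al(f_j-P_{j,y})(y)|/M_k^{b\om}$ by the right-hand side of \eqref{gj}. If that is summable, then $\p^\al f(y)=\lim_j\p^\al f_j(y)=F^\al(y)$.
\end{proof}

\begin{remark} \label{rem:steps}
We can already see that $\ka=O(\si)$ alone implies $j^\infty_E(\cB^{\{\om\}}(\R^n))\supseteq\cB^{\{\si\}}(E)$. Let $\|F\|_{E,a\si}\le1$. By \eqref{A2} there are $a'>0$ and $p_j\to\infty$ with $M^{a\si}_{p_j}\le Ct_j^{p_j+1}e^{-a'N_j}$. Take $P_{j,y}:=T_y^{p_j}F$ for $j\ge1$, and $d_j:=\theta N_j/t_j$ with $\theta:=a'/(16n)$. Lemma~\ref{taylor} allows $\ep_j=C't_j\exp(6n\theta N_j-a'N_j/2)$. If $\be(b)\le\theta$, then $K_{\be(b)}(d_j^*)\le\theta N_j$ by \eqref{K}, and the bounds \eqref{gj} are summable. Note that $p_j$ and $d_j$ depend on $a$.
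\end{remark}

All necessity proofs rest on the next estimate for flat functions.

\begin{lemma} \label{flat}
Let $b>0$, $s\ge0$, and let $g\in C^\infty([0,\infty))$ be flat at $0$ with $|g^{(k)}(x)|\le M_k^{b\om}e^{sx}$ for all $k$ and $x$. Then
\[
 |g(x)|\le C(\om,b)\exp\Big((s+t+1)x-\frac b{4\pi}\ka(t)\Big),\qquad x\ge0,\ t>0.
\]
\end{lemma}

\begin{proof}
Let $G(\ze):=\int_0^\infty g(x)e^{-\ze x}\,dx$. For $\Re\ze\ge s+1$, integration by parts gives $|G(\ze)|\le M_k^{b\om}|\ze|^{-k}$ for all $k$. By \eqref{A2}, $|\ze^2G(\ze)|\le|\ze|^3e^{-b\om(|\ze|)}\le Ce^{-b\om(|\ze|)/2}$ there. Poisson's inequality in this half-plane yields, for $\ze=s+1+t+i\eta$,
\[
 \log\frac{|\ze^2G(\ze)|}C\le-\frac b{2\pi}\int_\R\frac{t\,\om(|\eta+v|)}{t^2+v^2}\,dv\le-\frac b{4\pi}\ka(t).
\]
In the last step we kept only those $v$ with $|v|\ge t$ and $v\eta\ge0$. Now invert the Laplace transform along the line $\Re\ze=s+1+t$.
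\end{proof}

Finally, we compare $h_E$ with a global extremal function. Let $V_E(\rh,d,R)$ be the supremum of $U(x)$ over all $x\in E_d\cap\R^n$ and all psh functions $U$ on $\CC^n$ with
\begin{equation} \label{U}
 U(z)\le1+2|\Im z|/R\ \text{ on }\CC^n,\qquad U\le0\ \text{ on }E_\rh.
\end{equation}
Let $g(\ze)=\log|\ze+\sqrt{\ze^2-1}|\ge\log^+|\ze|$ be the Green function of $\CC\setminus[-1,1]$ with pole at infinity. If $v\le1$ is subharmonic on $\{|\ze|<L\}$, $L>1$, and $v\le m$ on $[-1,1]$, where $m\ge0$, then the maximum principle gives
\begin{equation} \label{green}
 v(\ze)\le m+g(\ze)/\log L.
\end{equation}

\begin{lemma} \label{robust}
Let $0<c\le1$ and $d:=\ka(t)/t$. With limits taken as $t\to\infty$, the following are equivalent:
\begin{enumerate}
\item[(a)] $h_E(\de_A,d,\de_c)\to0$ for all $A\ge1$.
\item[(b)] There is $\ga\in(0,1]$ such that $V_E(\de_A,\ga d,\de_c)\to0$ for all $A\ge1$.
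\item[(c)] $h_E(\de_A/A,d,\de_c/A)\to0$ for all $A\ge1$.
\end{enumerate}
They imply $d/\de_c\to0$.
\end{lemma}

\begin{proof}
(c) $\Rightarrow$ (a) holds by monotonicity. If $d<R$, then $V_E(\rh,d,R)\le3h_E(\rh,d,R)$, as one sees by taking $u=\max\{U,0\}/3$. So (a) $\Rightarrow$ (b).

Assume (b) and put $\eta_A(t):=V_E(\de_A,\ga d,\de_c)+2\de_A/\de_c$. By \eqref{A4},
\begin{equation} \label{eta}
 \lim_{A\to\infty}\limsup_{t\to\infty}\eta_A(t)=0.
\end{equation}
Let $\La\ge1$, $R:=\de_c/\La$, $y\in E$, and let $u:B(y,R)\to[0,1]$ be psh and zero on $E_{\de_A}\cap B(y,R)$. With $w:=(z-y)/R$, the psh function
\[
 v:=u-\Re\sum_iw_i^2=u-|w|^2+2|\Im w|^2
\]
has upper limit at most $2|\Im w|$ on the sphere $|w|=1$. So $U:=\max\{v,2|\Im w|\}$, continued by $2|\Im w|$ outside the ball, is psh on $\CC^n$. We have $U\le1+2|\Im w|$, and $U\le2\de_A/R$ on $E_{\de_A}$. Hence $U/\La-2\de_A/\de_c$ competes for $V_E(\de_A,\ga d,\de_c)$, and
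\begin{equation} \label{real}
 u(x)\le\La\eta_A+|x-y|^2/R^2\qquad\text{for } x\in\R^n,\ |x-y|<\min\{\ga d,R\}.
\end{equation}

First take $\La=1$, a point $y\in E$ with maximal first coordinate, and $u(z)=\max\{\Re z_1-y_1-\de_A,0\}/\de_c$. Let $\theta:=\frac12\min\{\ga d/\de_c,1\}$ and $x=y+(\theta\de_c,0,\dots,0)$. Then \eqref{real} gives $\theta-\de_A/\de_c\le\eta_A+\theta^2$, so $\theta\le3\eta_A$. By \eqref{eta}, $d/\de_c\to0$.

Now fix $\La$ and let $(y,u)$ compete for $h_E(\de_\La/\La,d,R)$. If $A$ and $t$ are large, then $\de_A\le\de_\La/\La$ by \eqref{A4}, so \eqref{real} holds. We use \eqref{green} twice, with $L\to\infty$ because $R/d\to\infty$. Below, $\nu$ is a real unit vector. On the lines $\ze\mapsto y+\ze\ga d\nu/2$ we obtain $u\le\La\eta_A+o(1)$ on $B(y,2d)\cap\R^n$. On the lines $\ze\mapsto x+\ze d\nu$, $x\in B(y,d)\cap\R^n$, we then obtain $u\le\La\eta_A+o(1)$ on $B(y,d)$. The terms $o(1)$ do not depend on $y$ and $u$. Thus \eqref{eta} implies (c).
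\end{proof}

\subsection*{Proof of (ii) \texorpdfstring{$\Rightarrow$}{=>} (i)}
We replace the Taylor polynomials of Remark~\ref{rem:steps} by local approximants that do not depend on $a$. In the $C^\infty$ theory a replacement of this kind, by other means, is made in \cite{FJW}. Our approximants are penalized least squares solutions, a standard device for ill-posed problems \cite{Miller}.

$\bullet$ \emph{The scales.}
We may assume $c\le1$. For a sequence $1\le A_j\to\infty$ put
\[
 s_j:=\si^{-1}(cN_j),\quad r_j:=\si^{-1}(A_jN_j),\quad
 \rh_j:=\frac{N_j}{A_jr_j},\quad d_j:=\frac{N_j}{t_j},\quad R_j:=\frac{N_j}{A_js_j}.
\]
By Lemma~\ref{robust}(c) and \eqref{A4}, we can let $A_j$ grow so slowly that
\[
 \theta_j:=h_E(\rh_j,d_j,R_j)\to0\qquad\text{and}\qquad\log(A_jr_j)=o(N_j).
\]
We have $1\le s_j\le r_j$, $\rh_j\le R_j\le N_j$, $d_j\le d_{j-1}\le2d_j$, and
\begin{equation} \label{small}
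 s_jR_j=r_j\rh_j=o(N_j).
\end{equation}
Fix $j_0\ge1$ such that $\theta_j<1$, and hence $d_j<R_j$, for $j\ge j_0$.

$\bullet$ \emph{The operator.}
By \eqref{A2} there is $q_j$ with $M_{q_j}^{\si/A_j}\le r_j^{q_j+1}e^{-N_j}$. Choose a Borel map $\pi_j:E_{2\rh_j}\to E$ with finite range and $|\ze-\pi_j(\ze)|<3\rh_j$. For a jet $F$ set
\[
 D_j(\ze):=T^{q_j}_{\pi_j(\ze)}F(\ze),\qquad\ze\in E_{2\rh_j}.
\]
For $y\in E$ write $B:=B(y,2R_j)$ and $\Omega:=E_{2\rh_j}\cap B$. For $j\ge j_0$ let $P_{j,y}$ be the holomorphic function $P\in L^2(B)$ that minimizes
\[
 J(P):=\|P-D_j\|^2_{L^2(\Omega)}+e^{-2N_j}\|P\|^2_{L^2(B)}.
\]
It is obtained by orthogonal projection of $(D_j,0)$ onto the closed subspace of $L^2(\Omega)\oplus L^2(B)$ formed by the pairs $(P|_\Omega,e^{-N_j}P)$. So it exists, is unique, and depends linearly on $F$. For $j<j_0$ let $P_{j,y}:=0$. We define $\cL F:=\sum_jg_j$, with $g_j$ from Proposition~\ref{glue}. It remains to show that for each $a\in(0,1]$ there is $b>0$ such that $\cL$ is an extension operator $\cB^{a\si}(E)\to\cB^{b\om}(\R^n)$.

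$\bullet$ \emph{Comparison with Taylor polynomials.}
Fix $a$ and let $\|F\|_{E,a\si}\le1$. We write $X\lesssim Y$ if $X\le e^{o(N_j)}Y$ for large $j$, uniformly in $F$ and in the points involved. Thus $r_j$, $R_j$, $1/\rh_j$, and $1/d_j$ are all $\lesssim1$. Put $m_j:=e^{-acN_j}$. By \eqref{A2} there are $p_j\to\infty$ such that the first of the inequalities
\[
 M^{a\si}_{p_j}\le s_j^{p_j+1}m_j,\qquad M^{a\si}_{q_j}\le r_j^{q_j+1}m_j
\]
holds. The second one holds as soon as $1/A_j\le a$. Let $G_{j,y}:=T_y^{p_j}F$.

We use Lemma~\ref{taylor} together with \eqref{small}. With $t=s_j$, $q=0$, and $z=y$ it gives $|G_{j,y}|\lesssim1$ on $B$. For $\ze\in\Omega$ and $z=\pi_j(\ze)$ it gives, with $t=s_j$ and $t=r_j$ respectively,
\[
 |T_y^{p_j}F(\ze)-T_z^{p_j}F(\ze)|\lesssim m_j,\qquad|T_z^{p_j}F(\ze)-T_z^{q_j}F(\ze)|\lesssim m_j.
\]
Hence $|G_{j,y}-D_j|\lesssim m_j$ on $\Omega$, and $J(P_{j,y})\le J(G_{j,y})\lesssim m_j^2$. So $w:=P_{j,y}-G_{j,y}$ satisfies $\|w\|_{L^2(\Omega)}\lesssim m_j$ and $\|w\|_{L^2(B)}\lesssim e^{N_j}m_j$. By the mean value inequality on balls of radius $\rh_j$, there is $0<m_j'\lesssim m_j$ such that
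\[
 |w|\le m_j'\ \text{ on }E_{\rh_j}\cap B(y,R_j),\qquad|w|\le e^{N_j}m_j'\ \text{ on }B(y,R_j).
\]
Thus $N_j^{-1}\log^+(|w|/m_j')$ competes for $\theta_j$, and we arrive at
\begin{equation} \label{PG}
 |P_{j,y}-G_{j,y}|\le e^{\theta_jN_j}m_j'\lesssim m_j\qquad\text{on }B(y,d_j).
\end{equation}

$\bullet$ \emph{Convergence.}
Cauchy's inequalities, \eqref{PG}, and $p_j\to\infty$ show that $\p^\al P_{j,y}(y)\to F^\al(y)$. Both $p=p_{j-1}$ and $p=p_j$ satisfy $M_p^{a\si}\le s_j^{p+1}m_{j-1}$, and $s_j(d_j+d_{j-1})=o(N_j)$. By Lemma~\ref{taylor}, $|G_{j,y}-G_{i,z}|\lesssim m_{j-1}$ on $B(y,d_j)\cap B(z,d_i)$ for $i\in\{j-1,j\}$. Together with \eqref{PG} this shows that Proposition~\ref{glue} applies with
\[
 \ep_j\lesssim m_{j-1}\le e^{-acN_j/2}.
\]
The finitely many remaining $\ep_j$ can be bounded independently of $F$, since $J(P_{j,y})\le J(0)$. Choose $b$ with $\be(b)\le ac/4$. Then $K_{\be(b)}(d_j^*)\le acN_j/4$ by \eqref{K}, so the bounds \eqref{gj} are summable, uniformly in $F$. This proves (i). \qed

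\subsection*{Proof of (i) \texorpdfstring{$\Rightarrow$}{=>} (ii)}
We test the operator on entire functions built from psh functions, a technique familiar from the study of Phragm\'en--Lindel\"of conditions \cite{MTV}. We use H\"ormander's extension theorem \cite[Theorem 4.4.3]{H} for the subspace $\{0\}$: if $\phi$ is psh on $\CC^n$ with Lipschitz constant $L$, then there is an entire function $f_0$ with $f_0(0)=e^{\phi(0)}$ and $\int|f_0|^2e^{-2\phi}(1+|w|^2)^{-3n}\le C(n,L)$. By the mean value inequality,
\begin{equation} \label{hor}
 |f_0(w)|\le C'(n,L)(1+|w|)^{3n}e^{\phi(w)}.
\end{equation}

Let $\cL$ be an extension operator. By continuity and Grothendieck's factorization theorem \cite[Theorem 24.33]{MV}, there is $b>0$ such that
\begin{equation} \label{cont}
 \|\cL F\|_{b\om}\le C\|F\|_{E,\si},\qquad\sup|\cL F|\le C_a\|F\|_{E,a\si}\quad\text{for all }a>0.
\end{equation}
We write $\cL f$ for $\cL j^\infty_Ef$.

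$\bullet$ \emph{Functions of small exponential type are almost reproduced near $E$.}
Suppose that $|\p^\al f|\le s^{|\al|}$ on $\R^n$ for all $\al$. By \eqref{A1} and Taylor's formula, $\|f\|_{b\om}\le e^{b\om(s)}$ and $\|j_E^\infty f\|_{E,\si}\le e^{\si(ns)}$. For $f(x)=e^{isx_1}$, \eqref{cont} gives $s^k\le Ce^{\si(ns)}M_k^{b\om}$ for all $k$. Hence $\om=O(\si)$, by \eqref{A2}. For general $f$ it follows that $\|\cL f-f\|_{b\om}\le e^{O(\si(s))}$ as $s\to\infty$.

The function $\cL f-f$ is flat on $E$. We apply Lemma~\ref{flat} (with $0$ in place of its parameter $s$) on rays issuing from points of $E$. By \eqref{A3}, the passage to directional derivatives only replaces $b$ by some $b'>0$. Let $\ga:=\min\{1,b'/(12\pi)\}$. We obtain a constant $C_1>0$ such that, for large $s$ and all $t\ge1$,
\begin{equation} \label{repro}
 |\cL f(x)-f(x)|\le e^{C_1\si(s)-\ga\ka(t)},\qquad x\in E_{\ga\ka(t)/t}\cap\R^n.
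\end{equation}
We put $c:=\ga/(C_1+4)$ and verify Lemma~\ref{robust}(b).

$\bullet$ \emph{The test function.}
Fix $A\ge1$. For large $t$ let
\[
 N:=\ka(t),\quad s:=\si^{-1}(cN),\quad r:=\si^{-1}(AN),\quad R:=N/s=\de_c,\quad\rh:=N/r=\de_A.
\]
Then $\rh\le R$ and $\rh\le\si(r)/r=O(1)$. Let $U$ satisfy \eqref{U} and let $x\in E_{\ga N/t}\cap\R^n$. The estimates below are uniform in $U$ and $x$.

The psh function $\max\{U,2(|\Im z|-\rh)/R\}$ satisfies \eqref{U} and differs from $2|\Im z|/R$ by at most $2$. Convolve it with a standard radial mollifier of radius $\rh/2$. The result $U_1\ge U$ is psh with Lipschitz constant $C(n)/\rh$. It satisfies $U_1\le2+2|\Im z|/R$ on $\CC^n$ and $U_1\le0$ on $E_{\rh/2}$. The function $\phi(w):=cNU_1(x+w/r)$ has Lipschitz constant $C(n)$. With $f_0$ as in \eqref{hor}, set
\[
 f(z):=f_0(r(z-x))\prod_{i=1}^n\Big(\frac{\sin(z_i-x_i)}{z_i-x_i}\Big)^{3n}.
\]
Since $|\ze^{-1}\sin\ze|\le2e^{|\Im\ze|}/(1+|\ze|)$, we have $|f(z)|\le Cr^{3n}\exp(cNU_1(z)+3n^2|\Im z|)$. As $c\le1/4$, we find for large $t$ and a suitable $Q=C'r^{3n}=e^{o(N)}$ that
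\[
 f(x)\ge e^{cNU(x)},\qquad|f|\le Q\ \text{ on }E_{\rh/2},\qquad|f(z)|\le Qe^{2cN+s|\Im z|}\ \text{ on }\CC^n.
\]
By Bernstein's inequality, $|\p^\al f|\le Qe^{2cN}s^{|\al|}$ on $\R^n$. So \eqref{repro} and the choice of $c$ give
\begin{equation} \label{diff}
 |\cL f(x)-f(x)|\le Q.
\end{equation}

$\bullet$ \emph{The jet of $f$ on $E$ is small.}
Let $\la:=4nr$. If $|\al|\ge N$, then $|\p^\al f|\le Q\la^{|\al|}$ on $\R^n$, by the bound just stated. If $|\al|<N$, the same holds at distance at most $\rh/4$ from $E$, by Cauchy's inequalities. Let $y,z\in E$, $m:=p-|\al|\ge1$, and $X:=n\la|z-y|$. We claim that $F:=j^\infty_Ef$ satisfies
\[
 |F^\al(z)-\p^\al T^p_yF(z)|\le Q\la^{|\al|}(m+1)\frac{X^m}{m!}\le Q(2n\la)^p\frac{|z-y|^m}{m!}.
\]
If $p\ge N$ or $|z-y|\le\rh/4$, this follows from Taylor's formula. Otherwise $X\ge N>m$, so that $X^k/k!\le X^m/m!$ for $k\le m$, and it suffices to estimate term by term. Consequently $\|F\|_{E,a\si}\le Qe^{a\si(8n^2r)}$ for all $a>0$.

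For large $t$ we have $\si(8n^2r)\le C_2AN$ with $C_2=C_2(n,\si)$. Now \eqref{cont} and \eqref{diff} yield
\[
 e^{cNU(x)}\le f(x)\le Q\big(1+C_ae^{aC_2AN}\big).
\]
Hence $\limsup_{t\to\infty}V_E(\de_A,\ga\ka(t)/t,\de_c)\le aC_2A/c$. Since $a>0$ is arbitrary, Lemma~\ref{robust} gives (ii). \qed

\section{Points, cones, and cusps} \label{sec:sets}

\subsection*{Proof of \texorpdfstring{Theorem~\ref{all}}{Theorem 2}}
The implication (i) $\Rightarrow$ (ii) is trivial.

$\bullet$ (ii) $\Rightarrow$ (iii).
An extension operator $\cL$ for $E=\{0\}$ satisfies estimates
\[
 \sup|\cL F|\le C\|F\|_{E,a_0\si},\qquad\|\cL F\|_{b\om}\le C\|F\|_{E,a\si}.
\]
In the Roumieu case $a$ and $b$ are fixed and $a_0$ is arbitrary. In the Beurling case $a_0$ is fixed, $b$ is arbitrary, and $a=a(b)$. In this step the constants $C$ may depend on $a_0,a,b$.

Let $1\le s\le t<r$ and $\la\ge1$. The jet $F_p$ of $x_1^p/p!$ has norm $\|F_p\|_{E,a\si}=1/M_p^{a\si}\le s^{-p}e^{a\si(s)}$. Put $\chi_p(x):=\cL F_p(x,0,\dots,0)$. Since $\chi_p^{(p)}(0)=1$ for all $p$, \eqref{A2} gives $e^{b\om(s)}\le Cse^{a\si(s)}$. For $x\ge0$ the $k$-th derivative of $x^p/p!$ is at most $s^{k-p}e^{sx}\le s^{-p}e^{b\om(s)}M_k^{b\om}e^{sx}$. So the function $\chi_p(x)-x^p/p!$, which is flat at $0$, has $k$-th derivative bounded by $Cs^{1-p}e^{a\si(s)}M_k^{b\om}e^{sx}$. We apply Lemma~\ref{flat} at $x=p/t$, with $\la t$ in place of $t$, and obtain
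\[
 t^{-p}\le\frac{x^p}{p!}\le Cr^{-p}e^{a_0\si(r)}+Cs^{1-p}\exp\Big(a\si(s)+3\la p-\frac b{4\pi}\ka(\la t)\Big).
\]
Choose $p:=\lceil2a_0\si(r)/\log(r/t)\rceil$. If $s$ is large, then $p\le3a_0\si(r)/\log(r/t)$, and the first term on the right is at most $t^{-p}/2$. Therefore, for large $s$,
\[
 \ka(\la t)\le\frac{8\pi a}b\,\si(s)+\frac{36\pi a_0}b\,\si(r)\,\frac{\la+\log(t/s)}{\log(r/t)}.
\]
In the Beurling case this is \eqref{B}. In the Roumieu case take $\la=1$. Then \eqref{R} follows for $t\ge es$. The choice $s=t$, $r=et$ shows that $\ka=O(\si)$, which gives \eqref{R} for $t\le es$.

$\bullet$ (iii) $\Rightarrow$ (i), Roumieu case.
The maximum of a psh function on concentric balls is convex in the logarithm of the radius. Hence, for every $E$,
\[
 h_E(\rh,d,R)\le\frac{\log^+(d/\rh)}{\log(R/\rh)}\qquad\text{if }\rh,d<R.
\]
Let $C\ge1$ be as in \eqref{R}, $c:=1/(2C)$, $s:=\si^{-1}(c\ka(t))$, and $r:=\si^{-1}(A\ka(t))$. For large $t$, \eqref{R} implies $\ka(s)\le C\si(s)=\ka(t)/2$, so $s<t$. Thus
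\[
 h_E(\de_A,\ka(t)/t,\de_c)\le\frac{\log^+(r/t)}{\log(r/s)}.
\]
This vanishes if $r\le t$. If $r>t$ and $t$ is large, \eqref{R} gives $\log(r/t)\le2\ep A\log(t/s)$, so it is at most $2\ep A$. Hence Theorem~\ref{main} applies.

$\bullet$ (iii) $\Rightarrow$ (i), Beurling case.
Let $p(t)$ be the integer part of
\[
 \inf_{r>t}\frac{\si(r)}{\log(r/t)}=\inf_{v>1}\frac{\si(vt)}{\log v}.
\]
Then $p(t)$ increases to $\infty$, and there is $H\ge2$ with $p(2t)\le Hp(t)$ for large $t$. Let $L>0$ and use \eqref{B} with $\ep=1/(2L)$. We get $a,C>0$ such that, for large $t$ and $p=p(t)$,
\[
 L\ka(\la t)-\la p\le C+a\si(s)+p\log(t/s),\qquad\la\ge1,\ 1\le s\le t;
\]
the additive constant takes care of $s<t_0$. Since $\ka$ is increasing, it follows that
\[
 K_L(p/t)\le C+p+a\si(s)+p\log(t/s),\qquad1\le s\le t.
\]
For $s>t$ we have $\si(s)+p\log(t/s)\ge0$. So the last inequality holds for all $s\ge1$ if $a$ is replaced by $a+1$. This means that $M_p^{(a+1)\si}\le e^C(et)^pe^{-K_L(p/t)}$. By \eqref{A3} we conclude that for every $L$ there are $a$ and $C$ with
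\begin{equation} \label{gain}
 M_p^{a\si}\le Ct^p\exp\big(-Lp-K_L(p/t)\big),\qquad p=p(t),\ t\text{ large}.
\end{equation}

Put $p_j:=p(t_j)$, $d_j:=\max\{p_j,1\}/t_j$, and $P_{j,y}:=T_y^{p_j}F$ for $j\ge1$. For large $j$ we have $p_j\le Hp_{j-1}$, $d_{j-1}\le2d_j$, and $d_{j-1},d_j\le Hd_j^*$. Given $b$, let $L:=\max\{6n+1,2\be(b)\}$, so that $K_L\ge2K_{L/2}\ge K_{\be(b)}+K_1$. Apply \eqref{gain} with $HL$ in place of $L$. By \eqref{K} and Lemma~\ref{taylor} with $t=t_j$, Proposition~\ref{glue} applies with
\[
 \ep_j=C\|F\|_{E,a\si}\exp\big(6np_j-Lp_j-K_L(d_j^*)\big),
\]
where $C$ has been enlarged to cover small $j$. For large $j$,
\[
 \ep_j\exp K_{\be(b)}(d_j^*)\le C\|F\|_{E,a\si}\,e^{-p_j-K_1(d_j)}\le C\|F\|_{E,a\si}\,e^{-N_j}.
\]
As $p_j$ and $d_j$ do not depend on $b$, the map $F\mapsto\sum_jg_j$ is the required operator. \qed

\begin{remark} \label{rem:conditions}
The function $\ka$ is concave in $t$ and convex in $\log t$. Hence
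\[
 \ka(\la t)\le\ka(s)+t\ka'(t)\big(\la-1+\log(t/s)\big),\qquad t\ka'(t)\le\ka(r)/\log(r/t),
\]
so $\ka=o(\si)$ implies both conditions in Theorem~\ref{all}(iii). Each of them implies $\ka=O(\si)$; take $(s,r)=(t,et)$. If $\si(t)$ equals $t^\theta$ or $(\log t)^\theta$ for large $t$, then the Roumieu condition is equivalent to $\ka=o(\si)$; take $(s,r)=(\eta t,et)$ or $(t^\eta,t^2)$ with small $\eta$. For $\om(t)=t/(\log t)^2$ and $\si(t)=t/\log t$ we have $\ka=\si$ for large $t$, but both conditions fail; take $(s,r)=(\eta t,et)$ in \eqref{R}, and $(s,r)=(t,et)$ with large $\la$ in \eqref{B}.
\end{remark}

\subsection*{Proof of \texorpdfstring{Corollary~\ref{some}}{Corollary 3}}
Let $d=\ka(t)/t$. Then $d/\de_c=\si^{-1}(c\ka(t))/t$, and (iii) says precisely that this tends to $0$ for some $c>0$. So (i) $\Rightarrow$ (iii) follows from Theorem~\ref{main} and Lemma~\ref{robust}, and (ii) $\Rightarrow$ (i) is trivial.

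Let $u\le1$ be psh on the polydisc $\Delta:=\{z:\max_i|z_i|<2\}$ and $u\le m$ on $[0,1]^n$, where $m\ge0$. We have $g(2\ze-1)\le C|\ze|^{1/2}$ for $|\ze|<1$. Applying \eqref{green} with $L=3$ in one variable after the other, we get
\begin{equation} \label{cube}
 u(z)\le m+C(n)|z|^{1/2},\qquad z\in\Delta;
\end{equation}
for $|z|\ge1$ this is trivial. Let $E$ be the closure of a bounded Lipschitz domain. By the uniform cone property, there are $C,R_0>0$ such that for $y\in E$ and $R\le R_0$ there is $S\in\mathrm{GL}_n(\R)$ with $y+S[0,1]^n\subseteq E$, $S\Delta\subseteq B(0,R)$, and $\|S^{-1}\|\le C/R$. By \eqref{cube},
\[
 h_E(\rh,d,R)\le C'\big(d/\min\{R,R_0\}\big)^{1/2}\qquad\text{for all }\rh,d,R>0.
\]
Since $\ka(t)/t\to0$, Theorem~\ref{main} shows that (iii) implies (ii). \qed

\subsection*{Proof of \texorpdfstring{Corollary~\ref{same}}{Corollary 4}}
The condition in (a) gives $\om(\la t)\le\la\om(t)/2$ for some $\la>1$ and large $t$, and thus $\ka=O(\om)$. Since also $\om\le\ka$, (a) follows from Corollary~\ref{some}. We turn to (b), again with $d=\ka(t)/t$.

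$\bullet$ \emph{Sufficiency.}
Let $E$ be compact, subanalytic, and the closure of its interior. By Paw\l ucki and Ple\'sniak \cite{PP}, there are $0<M\le1\le m$ and polynomial curves $\ga_y$, $y\in E$, of uniformly bounded degree such that
\[
 \ga_y(0)=y,\qquad\operatorname{dist}(\ga_y(\xi),\R^n\setminus E)\ge M\xi^m\quad\text{for }0\le\xi\le1.
\]
Their coefficients are uniformly bounded, so $|\ga_y(\ze)-y|\le C_0|\ze|$ for complex $|\ze|\le1$ and some $C_0\ge1$. Let $R\le1$, $0<\eta<1$, $\ell:=R/(4C_0)$, and $\ell':=M(\eta\ell)^m$. Let $(y,u)$ compete for $h_E(\rh,d,R)$. For $w\in\R^n$ with $|w|<\ell'$, the function $\ze\mapsto u(\ga_y(\ell(\eta+\ze))+w)$ is subharmonic for $|\ze|<2$ and vanishes on $[0,1]$. By \eqref{cube} in one variable, at $\ze=-\eta$, we have $u(y+w)\le C\eta^{1/2}$. Applying \eqref{cube} to the cube $y+[0,\ell'/(2n)]^n$ we find
\[
 h_E(\rh,d,R)\le C\eta^{1/2}+C(d/\ell')^{1/2}.
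\]
So $h_E(\rh,d,R)\to0$ whenever $R\le1$ and $d/R^m\to0$.

If $\om(t^2)=O(\om(t))$, then the condition in (a) holds and $\ka=O(\om)$. For small $c$ we therefore have $s:=\om^{-1}(c\ka(t))\le t^{1/(m+1)}$ for large $t$. Then $\de_c=\om(s)/(cs)\to0$ and $d/\de_c^m\le s^m/t\to0$, and Theorem~\ref{main} applies.

$\bullet$ \emph{Necessity.}
Suppose that the cusp $E$ satisfies Theorem~\ref{main}(ii). We may assume that $A:=1/c\ge2$. Put $x_j:=\log\om^{-1}(A^j)$ and $\ell_j:=x_{j+1}-x_j$. Since $\log\om^{-1}$ is concave, $\ell_{j+1}\le A\ell_j$. If $\ka(t)=A^j$, then
\[
 R:=\de_c=A^je^{-x_{j-1}},\qquad\rh:=\de_A=A^je^{-x_{j+1}},\qquad d\ge A^je^{-x_j}.
\]
By Lemma~\ref{robust}, $d/R\to0$. Hence $\ell_j\to\infty$ and $x_j/j\to\infty$.

Call $j$ \emph{slow} if $\ell_{j-1}+\ell_j\le x_{j-1}/2$. For large slow $j$ we have $R^2\le\rh$, so $|z_2|\le\rh+4R^2\le5\rh$ on $E_\rh\cap B(0,R)$. The function $\log^+(|z_2|/(5\rh))/\log(R/\rh)$, evaluated at $(0,d/2)$, shows that
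\[
 h_E(\rh,d,R)\ge\frac{\ell_j-\log10}{\ell_{j-1}+\ell_j}.
\]
Thus $(1+A)\ell_j\le\ell_{j-1}$ for all large slow $j$. But then $\ell_j+\ell_{j+1}\le\ell_{j-1}\le x_j/2$, so $j+1$ is slow as well. By induction $(\ell_j)$ would eventually decrease, which is impossible. Therefore $x_{j+1}>\frac32x_{j-1}$ for all large $j$. Then $x_{j+4}\ge2x_j$, and $\om(t^2)\le A^5\om(t)$ for large $t$. \qed

\appendix

\section{Weight functions and ultrajets}

As in \cite{RS1}, a \emph{weight function} is a continuous increasing function $\ta:[0,\infty)\to[0,\infty)$ with $\ta(0)=0$ such that $\ta(e^x)$ is convex and
\[
 \ta(2t)=O(\ta(t)),\qquad\ta(t)=O(t),\qquad\log t=o(\ta(t))\qquad\text{as }t\to\infty.
\]
It is \emph{non-quasianalytic} if $\int_1^\infty\ta(t)t^{-2}\,dt<\infty$. We adopt the usual normalization $\ta|_{[0,1]}=0$; replacing $\ta$ by $\max\{\ta-\ta(1),0\}$ does not change the classes. By convexity, $\ta$ is strictly increasing where it is positive, so $\ta^{-1}:(0,\infty)\to(1,\infty)$ is defined.

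The sequence $M_k^\ta:=\sup_{t\ge1}t^ke^{-\ta(t)}$ is increasing and log-convex with $M_0^\ta=1$. (The sequence $S^\xi$ of \cite{RS2} is $M^{\si/\xi}$.) Clearly
\begin{equation} \label{A1}
 M_j^\ta M_k^\ta\le M_{j+k}^\ta,\qquad t^k\le e^{\ta(t)}M_k^\ta\quad(t\ge0).
\end{equation}
Conversely, for each $t\ge1$ there is $p\in\N$ with
\begin{equation} \label{A2}
 M_p^\ta\le t^{p+1}e^{-\ta(t)},
\end{equation}
namely the integer part of the right derivative of $\ta(e^x)$ at $x=\log t$. Since $M^\ta_p\ge1$, any such $p$ tends to $\infty$ with $t$. For each $\la\ge1$ there is $H\ge1$ such that $\ta(\la t)\le H\ta(t)+H$ for all $t$. Consequently,
\begin{equation} \label{A3}
 \la^kM_k^{Ha\ta}\le e^{Ha}M_k^{a\ta}\qquad(a>0,\ k\in\N).
\end{equation}
Moreover,
\begin{equation} \label{A4}
 \ta^{-1}(2HN)\ge\la\ta^{-1}(N)\quad(N\ge1),\qquad\log\ta^{-1}(N)=o(N)\quad(N\to\infty).
\end{equation}

Let $\cB^\ta(\R^n)$ be the Banach space of smooth functions with finite norm
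\[
 \|f\|_\ta:=\sup_{x\in\R^n,\ \al\in\N^n}|\p^\al f(x)|/M^\ta_{|\al|}.
\]
For a jet $F=(F^\al)_{\al\in\N^n}$ on a compact set $E$ let $T_y^pF(\ze):=\sum_{|\al|<p}F^\al(y)(\ze-y)^\al/\al!$. We denote by $\|F\|_{E,\ta}$ the least $C$ such that
\[
 |F^\al(y)|\le CM^\ta_{|\al|},\qquad|F^\al(z)-\p^\al T_y^pF(z)|\le CM_p^\ta\frac{|z-y|^{p-|\al|}}{(p-|\al|)!}
\]
for all $y,z\in E$, all $\al$, and all $p>|\al|$. The jets of finite norm form the Banach space $\cB^\ta(E)$, and $j_E^\infty f:=(\p^\al f|_E)_\al$. On $\R^n$ as well as on $E$, the Roumieu and the Beurling class are
\[
 \cB^{\{\ta\}}:=\operatorname{ind}_{a\to0}\cB^{a\ta},\qquad\cB^{(\ta)}:=\operatorname{proj}_{a\to\infty}\cB^{a\ta}.
\]
By \eqref{A3} these are the classes of \cite{RS1,RS2}. Our functions and jets are complex valued. The real valued problem is equivalent, by taking real parts and by complexification.

\begin{thebibliography}{99}

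\bibitem{BBMT} J.~Bonet, R.~W. Braun, R.~Meise, and B.~A. Taylor, \emph{Whitney's extension theorem for nonquasianalytic classes of ultradifferentiable functions}, Studia Math. \textbf{99} (1991), 155--184.

\bibitem{BMT} J.~Bonet, R.~Meise, and B.~A. Taylor, \emph{On the range of the Borel map for classes of nonquasianalytic functions}, Progress in functional analysis, North-Holland Math. Stud. 170, 1992, 97--111.

\bibitem{Bruna} J.~Bruna, \emph{An extension theorem of Whitney type for non-quasi-analytic classes of functions}, J. London Math. Soc. (2) \textbf{22} (1980), 495--505.

\bibitem{CC} J.~Chaumat and A.-M. Chollet, \emph{Surjectivit\'e de l'application restriction \`a un compact dans des classes de fonctions ultradiff\'erentiables}, Math. Ann. \textbf{298} (1994), 7--40.

\bibitem{D} E.~M. Dyn'kin, \emph{Pseudoanalytic extension of smooth functions. The uniform scale}, Amer. Math. Soc. Transl. (2) \textbf{115} (1980), 33--58.

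\bibitem{F} U.~Franken, \emph{Continuous linear extension of ultradifferentiable functions of Beurling type}, Math. Nachr. \textbf{164} (1993), 119--139.

\bibitem{FJW} L.~Frerick, E.~Jord\'a, and J.~Wengenroth, \emph{Whitney extension operators without loss of derivatives}, Rev. Mat. Iberoam. \textbf{32} (2016), 377--390.

\bibitem{H} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{L88} M.~Langenbruch, \emph{Extension of ultradifferentiable functions of Roumieu type}, Arch. Math. (Basel) \textbf{51} (1988), 353--362.

\bibitem{L94} M.~Langenbruch, \emph{Extension of ultradifferentiable functions}, Manuscripta Math. \textbf{83} (1994), 123--143.

\bibitem{MT} R.~Meise and B.~A. Taylor, \emph{Linear extension operators for ultradifferentiable functions of Beurling type on compact sets}, Amer. J. Math. \textbf{111} (1989), 309--337.

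\bibitem{MTV} R.~Meise, B.~A. Taylor, and D.~Vogt, \emph{Characterization of the linear partial differential operators with constant coefficients that admit a continuous linear right inverse}, Ann. Inst. Fourier (Grenoble) \textbf{40} (1990), 619--655.

\bibitem{MV} R.~Meise and D.~Vogt, \emph{Introduction to functional analysis}, Oxford University Press, 1997.

\bibitem{Miller} K.~Miller, \emph{Least squares methods for ill-posed problems with a prescribed bound}, SIAM J. Math. Anal. \textbf{1} (1970), 52--74.

\bibitem{PP} W.~Paw\l ucki and W.~Ple\'sniak, \emph{Markov's inequality and $C^\infty$ functions on sets with polynomial cusps}, Math. Ann. \textbf{275} (1986), 467--480.

\bibitem{P} H.-J. Petzsche, \emph{On E. Borel's theorem}, Math. Ann. \textbf{282} (1988), 299--313.

\bibitem{RBeurling} A.~Rainer, \emph{On the extension of Whitney ultrajets of Beurling type}, Results Math. \textbf{76} (2021), arXiv:2011.02178.

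\bibitem{Rsurvey} A.~Rainer, \emph{Ultradifferentiable extension theorems: a survey}, Expo. Math. \textbf{40} (2022), arXiv:2107.01061.

\bibitem{RS1} A.~Rainer and G.~Schindl, \emph{On the extension of Whitney ultrajets}, Studia Math. \textbf{245} (2019), arXiv:1709.00932.

\bibitem{RS2} A.~Rainer and G.~Schindl, \emph{On the extension of Whitney ultrajets, II}, Studia Math. \textbf{250} (2020), arXiv:1808.10253.

\end{thebibliography}

\end{document}
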